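\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\PHT}{PHT}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
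\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cancellation for $(G,n)$-complexes in all dimensions]{Cancellation for $(G,n)$-complexes over groups with periodic cohomology in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with periodic cohomology. For every even $n\ge2$, we show that finite $(G,n)$-complexes satisfy cancellation if and only if $\R G$ has at most two simple factors isomorphic to $\H$. Nicholson proved this when the period divides $n$ or $n+2$, assuming Wall's D2 property if $n=2$. We remove both hypotheses. For odd $n$ we show that, apart from the classical complexes of Euler characteristic zero, there is exactly one further obstruction, and we identify the group in which it lies.
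\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $n\ge2$. The $n$-skeleton of a CW model for $K(G,1)$ is called a \emph{$(G,n)$-complex}. We write $\HT(G,n)$ for the set of homotopy types of finite $(G,n)$-complexes, and $\PHT(G,n)$ for the set of polarised homotopy types, where an isomorphism $\pi_1(X)\cong G$ is part of the data. Both are trees, with an edge from $X$ to $X\vee S^n$, graded by the \emph{level} $(-1)^n\chi(X)$. Such a tree has \emph{cancellation} if $X\vee S^n\simeq Y\vee S^n$ implies $X\simeq Y$.

For $G$ finite, let $m_\H(G)$ be the number of simple factors of $\R G$ isomorphic to $\H$. Building on work of Dyer \cite{Dy76}, Swan \cite{Sw83} and Johnson \cite{Jo03}, Nicholson \cite[Theorem A]{Ni20b} showed that, for $G$ with $k$-periodic cohomology, cancellation holds in either tree precisely when $m_\H(G)\le2$. His theorem has two hypotheses. Firstly, $k$ must divide $n$ or $n+2$, so that the trees can be identified with trees of projective modules \cite{Ni20a}. Secondly, if $n=2$, then $G$ must have the \emph{D2 property}: every finite cohomologically $2$-dimensional complex with fundamental group $G$ must be homotopy equivalent to a finite $2$-complex. The purpose of this article is to do without both.

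\subsection{Main results}

From now on, $G$ is a non-trivial finite group with periodic cohomology.

\begin{thmx}\label{thm:even}
For every even $n\ge2$, the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\HT(G,n)$ has cancellation
\item $\PHT(G,n)$ has cancellation
\item $m_\H(G)\le2$.
\end{enumerate}
\end{thmx}

For odd $n$, no two of these conditions are equivalent (see Section \ref{s:examples}). To state what replaces them, let $\Omega^i\Z_p$ be the $i$th syzygy in the minimal projective resolution of $\Z_p$ over $\Z_pG$. Let $\Sigma$ be the set of odd primes $p$ for which $\Omega^{n+1}\Z_p$ has $\Z_p$-rank one and affords a non-trivial character $\chi_p$. For instance, if $G$ has a non-trivial normal Sylow $p$-subgroup on which it acts through $\omega:G\to\mu_{p-1}\subseteq\Z_p^\times$, then $\Omega^{n+1}\Z_p$ affords $\omega^{(n+1)/2}$. Writing $O(G)$ for the largest normal subgroup of odd order, set
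\[
R(G,n)=R_2\times\prod_{p\in\Sigma}\Z_p/|G|,\qquad
R_2=\begin{cases}
\Z/2^{s-2}&\text{if $n\equiv1$ mod $4$ and $G/O(G)\cong Q_{2^s}$}\\
\F_4&\text{if $n\equiv1$ mod $4$ and $G/O(G)\cong\SL_2(\F_3)$}\\
0&\text{otherwise.}
\end{cases}
\]
Here $Q_{4a}=\langle x,y\mid x^ay^{-2},\,xyxy^{-1}\rangle$. The ring $\Z G$ maps onto $R(G,n)$ by the characters $\chi_p$ and, on $R_2$, by $(x,y)\mapsto(1,-1)$ or by a character of order three. Define
\[ B(G,n)=\coker\big(K_1(\Z G)\to R(G,n)^\times\big). \]

\begin{thmx}\label{thm:odd}
Let $n\ge3$ be odd.
\begin{enumerate}[\normalfont(i)]
\item $\PHT(G,n)$ has exactly one element at each level $r\ge2$.
\item If $m_\H(G)\ge3$, then $\HT(G,n)$ has at least two elements at level one.
\item If $m_\H(G)\le2$, then the bias invariant is a bijection from level one of $\PHT(G,n)$ to $B(G,n)$. Level one of $\HT(G,n)$ is the set of orbits of the affine action \eqref{eq:action} of $\Aut(G)$ on $B(G,n)$.
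\end{enumerate}
\end{thmx}

The only other level which can occur is zero. It consists of the complexes with $\wt X\simeq S^n$, whose classification is classical: up to polarised homotopy they correspond to the generators of $H^{n+1}(G;\Z)\cong\Z/|G|$, up to sign, with vanishing finiteness obstruction \cite{Sw60a,Dy76}.

\begin{corx}\label{cor:odd}
Let $n\ge3$ be odd.
\begin{enumerate}[\normalfont(i)]
\item Suppose level zero is empty. Then $\PHT(G,n)$ has cancellation if and only if $m_\H(G)\le2$ and $B(G,n)$ is trivial, and $\HT(G,n)$ has cancellation if and only if $m_\H(G)\le2$ and $\Aut(G)$ acts transitively on $B(G,n)$.
\item Otherwise, each tree has cancellation if and only if $m_\H(G)\le2$ and it has only one element at level zero.
\end{enumerate}
\end{corx}

Our methods also strengthen \cite[Theorem B]{Ni20b}, which has the same two hypotheses as above and leading term $m\log m/(8\log\log m)$ in the exponent.

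\begin{thmx}\label{thm:bounds}
Let $n\ge2$ and $m=m_\H(G)\ge3$. The number of elements of $\HT(G,n)$ at level one is at least
\[ e^{\frac12m\log m-O(m\log\log m)}, \]
where the implied constant is absolute.
\end{thmx}

\begin{remark}
(a) The idelic description of truncated resolutions in Section \ref{s:ideles} follows Browning \cite{Br79} and Gruenberg \cite{Gr93}. The bias is a form of Metzler's invariant \cite{Me76}, taken modulo a Fox ideal as in work of Lustig \cite{Lu91}. Our contribution here is to compute the obstruction group for all $G$ and $n$, and to handle the failure of the Eichler condition. The counterpart of Proposition \ref{prop:norm} for projective modules is \cite[Theorem 8.6]{Ni24}.

(b) Examples of non-cancellation at level one with $n\equiv3$ mod $4$ were found by Hofmann--Nicholson \cite{HN25b}.
\end{remark}

\subsection{Applications to group presentations}

For $n=2$, level one consists of the balanced presentations. So Theorem \ref{thm:even} requires a pair of homotopically distinct balanced presentations for every $G$ with $m_\H(G)\ge3$. Mannan--Popiel \cite{MP21} found such a pair for $Q_{28}$. Hofmann--Nicholson \cite{HN25a} found one for $Q_{4a}$ whenever $a$ is an odd multiple of an integer between $6$ and $12$, and conjectured that one exists for all $a\ge6$. The groups we must treat also include Milnor's groups $Q(8a;b,c)$. For these, even the existence of a balanced presentation was left open in general in \cite[Section 7]{Ni19}, though B. H. Neumann had found one for groups of the form $C_{pq}\rtimes Q_8$ (see \cite{Be}).

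We will show that every such $G$ has presentations of the form
\[ \langle x,y,w\mid yx^uy^{-1}=x^v,\ xw^ix^{-1}=w^{i+1},\ yw^cy=w^bx^e\rangle, \]
and that these realise every rank one stably free module over a certain quotient of $\Z G$ (Theorem \ref{thm:realise}). We do not prove the D2 property for these groups. That property is reported to fail for an infinite group \cite{Op26}.

\subsection{Organisation}

Section \ref{s:groups} collects the group theory we need. Sections \ref{s:ideles} and \ref{s:trace} describe each level by id\`eles and carry out the local calculations. Section \ref{s:cancel} treats the case $m_\H(G)\le2$, and Sections \ref{s:invariant} and \ref{s:pres} treat the case $m_\H(G)\ge3$. The main results are deduced in Section \ref{s:proofs}, and Section \ref{s:examples} contains examples.

\section{Groups with periodic cohomology}\label{s:groups}

The group $G/O(G)$ is a cyclic $2$-group (\emph{type I}), a generalised quaternion $2$-group (\emph{type II}), or one of $\SL_2(\F_q)$, $\TL_2(\F_q)$ for an odd prime $q$ (see \cite[Section 2]{Ni20b}). Here $\TL_2(\F_q)$ is the double cover of $\mathrm{PGL}_2(\F_q)$ with a unique involution. We write $\wt T,\wt O,\wt I$ for the binary tetrahedral, octahedral and icosahedral groups, and $G_p$ for a Sylow $p$-subgroup.

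By the H\"older--Burnside--Zassenhaus theorem, a group whose Sylow subgroups are cyclic has the form $\langle w\rangle\rtimes\langle x\rangle$, where the factors have coprime orders, $\langle w\rangle$ is the commutator subgroup, and $x$ fixes no non-trivial element of $\langle w\rangle$. The following is contained in \cite[Section 2, Lemma 3.4, Proposition 3.5]{Ni20b}.

\begin{lemma}\label{lem:quotients}
\begin{enumerate}[\normalfont(i)]
\item The kernel of a surjection from $G$ to a binary polyhedral group is characteristic. It has odd order unless $G$ has type I.
\item If $m_\H(G)=1$ or $2$, then exactly one simple factor $D$ of $\Q G$ is a totally definite quaternion algebra. The image $H$ of $G$ in $D$ is $Q_{12}$ or $Q_{20}$ if $G$ has type I. Otherwise $H=G/O(G)$ is one of $Q_8$, $Q_{16}$, $\wt T$, $\wt O$, $\wt I$.
\item If $m_\H(G)\ge3$, then $G$ has type I or II, and has a quotient $Q_{4a}$ with $a\ge\max\{6,\frac23m_\H(G)\}$. The integer $a$ is odd in type I and even in type II.
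\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:block}
If $G$ does not have type I, then it has a central involution. For any $G$ and any odd prime $p$, the principal $p$-block contains no character of a totally definite quaternion factor of $\Q G$.
\end{lemma}

\begin{proof}
If $G$ does not have type I, the involution $z\in G_2$ is a commutator. It therefore acts trivially on the cyclic groups $O(G)'$ and $O(G)/O(G)'$, and so on $O(G)$. As $z$ is central modulo $O(G)$, the subgroup $O(G)\times\langle z\rangle$ is normal and $z$ is central. It acts as $-1$ in each binary polyhedral quotient by Lemma \ref{lem:quotients} (i), and trivially on the principal $p$-block.

In type I, the principal $p$-block factors through $G/O_{p'}(G)$. This is an extension of $G_p$ by a cyclic $p'$-group acting faithfully. Its non-abelian quotients have trivial centre, so none is binary polyhedral.
\end{proof}

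\section{Projective complexes and id\`eles}\label{s:ideles}

Modules are finitely generated left modules, and module maps act on the right. We write $M_p=\Z_p\otimes M$ and $\wh M=\wh\Z\otimes M$. The reduced norm is denoted by $\nu$, and a superscript $1$ denotes its kernel. For a lattice $M$ and an id\`ele $\alpha$ of $\End(\Q M)$, let $M\alpha$ be the lattice with completions $M_p\alpha_p$.

Projective $\Z G$-modules are locally free. If $Z$ is the centre of $\Q G$ and $Z^+=\nu(\Q G^\times)$, then the projective class group satisfies
\begin{equation}\label{eq:frohlich}
C(\Z G)\cong\wh Z^\times/Z^+\nu(\wh\Z G^\times),\qquad Z^+\cap\nu(\wh\Z G^\times)=\nu(K_1(\Z G)).
\end{equation}
The first formula holds for the locally free class group of any order. For these facts, and for the strong approximation theorem, see \cite{CR87}.

A \emph{projective $n$-complex} is a complex $E=(E_n\to\dots\to E_0)$ of projective $\Z G$-modules with an identification $H_0(E)=\Z$ and with $H_i(E)=0$ for $0<i<n$. An \emph{equivalence} is a chain homotopy equivalence inducing the identity on $H_0$. The element $\sum(-1)^{n-i}[E_i]\in K_0(\Z G)$ has a rank $r$, the \emph{level} of $E$, and a class $[E]\in C(\Z G)$. We have $[E]=0$ if and only if $E$ is equivalent to a complex of free modules. Let $\Alg(G,n)$ be the set of equivalence classes with $[E]=0$. The cellular chain complex gives an injection $\PHT(G,n)\to\Alg(G,n)$, which is bijective for $n\ge3$, and $\HT(G,n)=\PHT(G,n)/\Aut(G)$ \cite[Sections 5 and 6]{Ni20a}.

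Let $J=H_n(E)$. Then $[\Q J]=r[\Q G]-(-1)^n[\Q]$, so $r\ge1$ for $n$ even and $r\ge0$ for $n$ odd. If $P_*$ is the minimal resolution of $\Z_p$, then $\Z_p\otimes E$ is equivalent to the direct sum of $P_{\le n}$ and a projective module $P'$ in degree $n$. Thus
\begin{equation}\label{eq:local}
J_p\cong\Omega^{n+1}\Z_p\oplus P',\qquad [P']=r[\Z_pG]-\sum_{i\le n}(-1)^{n-i}[P_i].
\end{equation}
In particular, any two complexes of the same level are equivalent at every prime.

An isomorphism $J\to J'$ is induced by an equivalence $E\to E'$ if and only if it preserves the $k$-invariant, which generates $H^{n+1}(G;J)\cong\Z/|G|$. This is a local condition. The action on $H^{n+1}(G;J_p)$ gives a ring homomorphism $\End(J_p)\to\Z_p/|G|$, whose kernel $\mathcal I_p$ consists of the maps that factor through a projective module. So the self-equivalences of $\Z_p\otimes E$ induce the group
\[ U_p=\Aut(J_p)\cap(1+\mathcal I_p). \]

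Fix $E$ with $r\ge1$, and let $A=\End(\Q J)$ and $U=\prod_pU_p$. We view $\nu$ as a map $\wh A^\times\to\wh Z^\times$. When $n$ is even and $r=1$, the trivial representation is missing from $\Q J$, and we set that coordinate of $\nu$ equal to $1$.

Choose a complement to $\Q J$ in $\Q E_n$. For $\alpha\in\wh A^\times$, let $E^\alpha$ be obtained by replacing $E_n$ with $E_n(\alpha\oplus1)$. This does not change the image of $\partial_n$. So $E^\alpha$ is a projective $n$-complex, with $H_n(E^\alpha)=J\alpha$ and $[E^\alpha]=[E]+[\nu(\alpha)]$.

\begin{prop}\label{prop:ideles}
The map $\alpha\mapsto E^\alpha$ is a bijection from $U\backslash\wh A^\times/A^\times$ to the set of equivalence classes of projective $n$-complexes of level $r$.
\end{prop}

\begin{proof}
Given $E'$ of level $r$, identify $\Q J'$ with $\Q J$. Equivalences at each prime give isomorphisms $\alpha_p:J_p\to J'_p$, and these form an id\`ele $\alpha$. The identity $J\alpha=J'$ preserves $k$-invariants locally, so $E^\alpha\simeq E'$. Similarly, $f\in A^\times$ induces an equivalence $E^\alpha\to E^\beta$ if and only if $\alpha f\beta^{-1}\in U$.
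\end{proof}

Let $\ft\subseteq\Z G$ be the \emph{trace ideal} of $J$, the sum of the images of all maps $J\to\Z G$. Its formation commutes with completion, so it depends only on $G$, $n$ and $r$. Put $R=\Z G/\ft$.

\begin{lemma}\label{lem:norms}
$\nu(U_p)=\nu\big(\Z_pG^\times\cap(1+\ft_p)\big)$.
\end{lemma}

\begin{proof}
For maps $f:M\to M'$ and $g:M'\to M$, the element $1+fg$ is invertible if and only if $1+gf$ is, and then their reduced norms agree. An element of $\mathcal I_p$ is a composite $J_p\to\Z_pG^N\to J_p$, and the reverse composite lies in $M_N(\ft_p)$. An element of $\ft_p$ is a composite $\Z_pG\to J_p^N\to\Z_pG$, and the reverse composite lies in $M_N(\mathcal I_p)$. Finally, for an ideal $\mathcal I$ in a semilocal ring $\Gamma$, we have $\GL_N(\Gamma,\mathcal I)=\GL_1(\Gamma,\mathcal I)E_N(\Gamma,\mathcal I)$ \cite[Chapter V]{Ba68}, and elementary matrices have reduced norm one.
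\end{proof}

\section{The trace ideal}\label{s:trace}

\begin{prop}\label{prop:trace}
Let $E$ have level $r\ge1$.
\begin{enumerate}[\normalfont(i)]
\item Each $J_p$ has a free summand of rank $r-1$. In particular, $R=0$ if $r\ge2$.
\item If $r=1$ and $n$ is even, then $\ft$ is the augmentation ideal $I$.
\item If $r=1$ and $n$ is odd, then $R=R(G,n)$.
\end{enumerate}
\end{prop}

\begin{proof}
We work one prime at a time. Projective $\Z_pG$-modules are determined by their characters. So, by Krull--Schmidt, two lattices with the same character which agree up to projective summands are isomorphic. In (ii) we have $\ft\subseteq I$, since $J$ has no invariants. Recall from \cite{Sw60b} that the $2$-period of $G$ is $2$ if $G_2$ is cyclic and $4$ otherwise, and that for $p$ odd the $p$-period is $2[N_G(G_p):C_G(G_p)]$.

\emph{Case 1: $p\nmid|G|$, or the $p$-period is $2$, or $p=2$ and $n\not\equiv1$ mod $4$.} If $n$ is odd, then $J_p\cong\Z_p\oplus\Z_pG^r$ and $R_p=0$. If $n$ is even, then $J_p$ is the sum of $\Z_pG^{r-1}$ and either $I_p$ or $\Z_pG/(\sum_gg)$. Both of these have trace ideal $I_p$.

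\emph{Case 2: $p$ is odd and the $p$-period exceeds $2$.} Here $G$ has no quotient of order $p$. Extend scalars so that all characters are realised, and consider the Brauer tree of the principal block. Its edges are the indecomposable projectives, and the character of an edge is the sum of those of its two vertices. The exceptional vertex is given the sum of the exceptional characters. By Green's theorem \cite{Gr74}, $\Omega^{n+1}\Z_p$ affords the character of the vertex $\chi$ reached by a walk of $n+1$ steps from the trivial character.

The virtual module $\sum_{i\le n}(-1)^{n-i}[P_i]$ has character $\chi+(-1)^n$. So does the alternating sum of the edges on the geodesic from $1$ to $\chi$, taken with sign $+$ at the end $\chi$. Hence the two are equal. By \eqref{eq:local}, the projective cover of a simple module $S$ occurs in $P'$ with multiplicity
\[ r\dim S-c(S),\qquad c(S)\in\{0,\pm1\}, \]
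where $c(S)$ is its coefficient in this sum. This proves (i). Let $r=1$. If the multiplicity is positive, then $\ft S=S$. So a simple $R_p$-module has $\dim S=1$ and $c(S)=1$.

A one-dimensional $S$ in the block lifts to a linear character $\chi_S$. As $G$ has no quotient of order $p$, the lift is unique, and so it is a non-exceptional leaf of the tree. The degrees of adjacent vertices sum to $0$ mod $p$, so $\chi_S$ is at even distance from $1$. Moreover $c(S)\ne0$ only if $\chi_S$ is an end of the geodesic. It follows that $S$ is trivial if $n$ is even, and that $\chi_S=\chi\ne1$ if $n$ is odd. In particular, $R_p=0$ if $n$ is odd and $p\notin\Sigma$.

In the remaining cases $S$ is the only possible composition factor of $R_p$. After twisting by $\chi_S^{-1}$, the image of $G$ in $R_p^\times$ is then a $p$-group, and so is trivial. Thus $R_p$ is a quotient of $\Z_p$ via $\chi_S$. This proves (ii). For $n$ odd, $\chi$ occurs once in $\Q J_p$ and hence not in $P'$. The maps $\Omega^{n+1}\Z_p\to\Z_pG$ have images spanned by $\sum_g\chi(g^{-1})g$. Therefore $\chi(\ft_p)=|G|\Z_p$.

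\emph{Case 3: $p=2$, $G_2$ is not cyclic, and $n\equiv1$ mod $4$.} Put $G_0=G/O(G)$, so that $\Z_2G=\Z_2G_0\times\Gamma$ with the principal block in the first factor. The group $G_0$ has two generators $x,y$ (see below). Let $N\subseteq\Z_2G_0^2$ be the corresponding completed relation module. Since $\Omega^{n+1}\Z_2\cong\Omega^2\Z_2$, comparing characters gives
\begin{equation}\label{eq:relmod}
J_2\cong N\oplus\Gamma\oplus\Z_2G^{r-1}.
\end{equation}
This proves (i). Every map $N\to\Z_2G_0$ extends to $\Z_2G_0^2$. So, for $r=1$, the ring $\Z_2\otimes R$ is the quotient of $\Z_2G_0$ by the two-sided ideal generated by the Fox derivatives of the relators.

For $G_0=Q_{2^s}$, these are $1+x+\dots+x^{2^{s-2}-1}$, $-(1+y)$, $1+xy$ and $x-1$. The quotient is $\Z/2^{s-2}$.

Otherwise, take $x$ to be a transvection of order $q$. Take $y$ to lift an involution of the central quotient that moves the fixed point of $x$ on $\mathbb P^1(\F_q)$, chosen outside $\mathrm{PSL}_2(\F_q)$ when $G_0=\TL_2(\F_q)$. These generate $G_0$, and $y^2$ is central. The relators $x^q$ and $[y^2,x]$ give
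\[ 1+x+\dots+x^{q-1}=0,\qquad(1-x)(1+y)=0 \]
in the quotient. The first equation makes $1-x$ a unit, so $y=-1$ and the quotient is commutative. It is therefore zero unless $x\notin G_0'$, which forces $G_0=\SL_2(\F_3)$. In that case $y\in G_0'$, so $2=0$ and we have a quotient of $\F_4$. It equals $\F_4$ because, for the presentation $\langle g,h\mid g^3,\ ghg=hgh\rangle$ of $\SL_2(\F_3)$, all Fox derivatives vanish when $g$ and $h$ map to the same generator of $\F_4^\times$.
\end{proof}

\begin{corollary}\label{cor:exists}
$\Alg(G,n)$ is non-empty at every level $r\ge1$.
\end{corollary}

\begin{proof}
Take any $E$ of some level $r\ge1$. By Proposition \ref{prop:trace} (i), there is an id\`ele $\alpha$ with $J\alpha=J_0\oplus\Z G^{r-1}$. The free summand is a pure sublattice of $E^\alpha_n$, and hence a direct summand. Factoring it out gives a complex of level one. Since $\wh\Q^\times=\Q^\times\wh\Z^\times$, each class in \eqref{eq:frohlich} has a representative whose trivial coordinate is $1$, and this lies in $\nu(\wh A^\times)$. So a further twist makes $[E]=0$. Adding free summands gives the higher levels.
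\end{proof}

\section{Cancellation when $m_\H(G)\le2$}\label{s:cancel}

We aim to show that the double cosets in Proposition \ref{prop:ideles} are detected by the reduced norm.

\begin{prop}\label{prop:norm}
If $r\ge2$, or if $r=1$ and $m_\H(G)\le2$, then $\nu$ induces a bijection
\[ U\backslash\wh A^\times/A^\times\to\nu(\wh A^\times)/\nu(U)\nu(A^\times). \]
\end{prop}

\subsection{Four quaternion algebras}

Suppose that $r=1$ and $m_\H(G)\in\{1,2\}$, and let $D$ and $H$ be as in Lemma \ref{lem:quotients} (ii). Then $D$ is also a factor of $A$. Define orders $\Lambda_0\subseteq\M$ in $D$, and a prime $\fp$ of the centre, by the following table. Angle brackets denote the $\Z$-span, and $y_0\in\wt I$ has order four.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
H&Q_8,\ \wt T&Q_{12}&Q_{16},\ \wt O&Q_{20}&\wt I\\\hline
\M&\langle\wt T\rangle&\langle Q_{12}\rangle&\langle\wt O\rangle&\langle\wt I\rangle&\langle\wt I\rangle\\
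\Lambda_0&\langle Q_8\rangle&\langle Q_{12}\rangle&\langle Q_{16}\rangle&\langle Q_{20}\rangle&\Z+\M(1+y_0)\\
\fp&(2)&(3)&(\sqrt2)&(\sqrt5)&(2)\\\hline
\end{array}
\]
The orders $\M$ are maximal and have class number one \cite{Vo21}. The algebra $D$ is ramified at $\fp$ in the first two columns, and at no other finite prime in any column. The order $\langle Q_{4a}\rangle$ has reduced discriminant $(\zeta_{2a}-\zeta_{2a}^{-1})^2$. So $\Lambda_0$ agrees with $\M$ away from $\fp$.

Write $\OO$ for the completed centre at $\fp$. The local orders at $\fp$ are as follows.
\begin{itemize}
\item For $Q_8$, we get $\Z_2+\mathfrak P$, where $\mathfrak P$ is the radical of $\M_2$.
\item For $Q_{16}$, we get a local ring with residue field $\F_2$ and index $4$ in $M_2(\OO)$. It is therefore conjugate to the ring of matrices which are upper triangular with equal diagonal entries modulo $\fp$.
\item For $Q_{20}$, we get a hereditary order of level $\fp$. For $\wt I$, we get the sum of $\Z_2$ and a maximal left ideal. Up to conjugacy, both contain $e_{11}$, $e_{22}$, $\OO e_{12}$ and $\fp e_{21}$.
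\end{itemize}

\begin{lemma}\label{lem:image}
The image of $\End(J_p)$ in $D_p$ contains a conjugate of $(\Lambda_0)_p$.
\end{lemma}

\begin{proof}
For odd $p$, Lemma \ref{lem:block} and \eqref{eq:local} show that $J_p$ is free of rank one on the blocks meeting $D$. For $p=2$ in Case 1 of Proposition \ref{prop:trace}, $J_2$ admits right multiplication by $\Z_2G$. In both situations the image contains a conjugate of $\langle H\rangle_p$, which suffices.

In Case 3 we have $H=G_0$, and we use \eqref{eq:relmod}. Let $v_y$ denote the $y$-coordinate of $v\in N$. Since $x-1$ is invertible in $D$, this coordinate identifies the $D$-part of $\Q N$ with $D_2$. For $v'\in N$, the endomorphism $v\mapsto v_yv'$ acts there as right multiplication by $v'_y$. So the image contains $\Z_2+\mathfrak n$, where $\mathfrak n$ is the left ideal of $\langle H\rangle_2$ generated by the $y$-derivatives of the relators.

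For $Q_8$ and $Q_{16}$, the ideal $\mathfrak n$ contains $1+y$ and $x-1$, so $\Z_2+\mathfrak n=\langle H\rangle_2$. The other three groups have presentations $\langle x,y\mid(yx)^2=x^3=y^c\rangle$ with $c=3,4,5$. Then $\mathfrak n$ contains $1+yx$, which has reduced norm $2$. This settles $\wt T$ and $\wt I$.

For $\wt O$, the ideal $\mathfrak n$ also contains $1+y+y^2+y^3=\pm\sqrt2\,y(1+y)$. Modulo $\sqrt2$, the elements $y$ and $yx$ are distinct involutions in $\SL_2(\F_2)$, so $1+y$ and $1+yx$ generate the unit left ideal. Hence $\sqrt2\in\mathfrak n$, and $\mathfrak n$ contains a maximal left ideal. So $\Z_2+\mathfrak n$ contains a conjugate of $\langle Q_{16}\rangle_2$.
\end{proof}

Call a unit \emph{elementary} if it has the form $1+\epsilon f(1-\epsilon)$ with $\epsilon$ idempotent.

\begin{lemma}\label{lem:K}
The closed subgroup generated by the commutators and elementary units of the rings $(\Lambda_0)_p$ contains a normal subgroup $K$ of $\wh\M^\times$ such that $\wh\M^1=K\M^1$.
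\end{lemma}

\begin{proof}
Away from $\fp$, elementary units generate the full group $\SL_2$. So we need only work at $\fp$.

Suppose $D$ is ramified at $\fp=(p)$. Let $V_i=\M_p^1\cap(1+\mathfrak P^i)$, and let $\pi$ be a uniformiser which normalises the unramified quadratic subring, inducing $\sigma$. The group $V_i/V_{i+1}$ embeds in $\F_{p^2}$, and lies in the trace zero subspace when $i$ is even. Commutators have leading terms
\[ [1+\lambda\pi,1+\mu\pi^i]\equiv1+(\lambda\sigma(\mu)-\mu\sigma^i(\lambda))\pi^{i+1},\qquad[\lambda,1+\mu\pi]\equiv1+(\lambda/\sigma(\lambda)-1)\mu\pi. \]
By successive approximation, the commutators of $1+\mathfrak P$ generate $V_2$ topologically, and those of $\M_p^\times$ generate $V_1$. For $Q_8$, take $K_\fp=V_2$. This has index $12$ in $\M_2^1$ and meets $\wt T$ in $\pm1$. For $Q_{12}$, take $K_\fp=V_1$. This has index $4$, and the quotient is generated by $y$.

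In the remaining cases write $u(b)=1+be_{12}$ and $l(c)=1+ce_{21}$. We will use
\begin{equation}\label{eq:comm}
[u(1),l(c)]=\begin{pmatrix}1+c+c^2&-c\\c^2&1-c\end{pmatrix},\qquad c\in\fp.
\end{equation}
For $Q_{20}$ and $\wt I$, the elements of $u(\OO)$ and $l(\fp)$ are elementary. By \eqref{eq:comm} they generate a group containing the principal congruence subgroup of level $\fp$, which we take as $K_\fp$. The group $\wt I$ maps onto $\SL_2(\F_5)$ and onto $\SL_2(\F_4)$, since the kernel is a normal $p$-subgroup.

For $Q_{16}$, commutators with diagonal matrices give $u(\fp)$ and $l(\fp^2)$. Then \eqref{eq:comm} gives $\diag(t,t^{-1})$ for all $t\in1+\fp$. So we can take $K_\fp$ to be the group of matrices in $\SL_2(\OO)$ which are scalar modulo $2$. This has index $24$, and it remains to check that $\wt O/\{\pm1\}\cong S_4$ injects into the quotient. If not, the kernel contains $g^2=\pm\sqrt2g-1$ for every $g$ of order $8$, so every such $g$ is scalar modulo $\sqrt2$. This is impossible, as these elements generate $\wt O$, which spans $\M$.
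\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Since the base complex $E$ is arbitrary, it suffices to prove that $\wh A^1=U^1A^1$. If $r\ge2$ or $m_\H(G)=0$, then no factor of $A$ is a totally definite quaternion algebra, and this is strong approximation. Otherwise $A=D\times A'$, and strong approximation applies to $A'$. So it suffices to prove that $\wh D^1=WD^1$, where $W$ is the projection of $U^1$.

As $\End(J_p)/\mathcal I_p$ is commutative, $U_p^1$ contains all commutators and elementary units of $\End(J_p)$. Units and idempotents lift along surjections of finite $\Z_p$-algebras. So Lemmas \ref{lem:image} and \ref{lem:K} give $W\supseteq\beta^{-1}K\beta$ for some $\beta\in\wh D^\times$. Since $\wh D^\times=\wh\M^\times D^\times$, we can take $\beta\in D^\times$. Totally positive units in the centre are squares, so also $\wh D^1=\wh\M^1D^1=KD^1$. Conjugating by $\beta$ gives the result.
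\end{proof}

\subsection{The bias invariant}

Let $n$ be odd, and let $E,E'$ be free complexes of level one with chosen bases. Let $\phi:E\to E'$ be a chain map inducing the identity on $H_0$. Any two such maps differ, up to homotopy, by a map $E_n\to J'\subseteq\ft E'_n$. The same is true after completion, where we can choose an equivalence. Hence $R\otimes\phi$ is a chain homotopy equivalence, unique up to homotopy. Define
\[ \bias(E,E')\in B(G,n) \]
to be its torsion, normalised so that degree $n$ counts positively. The ideal $\ft$ is invariant under $\Aut(G)$. So, if $E_\theta$ denotes restriction of scalars along $\theta\in\Aut(G)$, then multiplicativity of torsion gives
\begin{equation}\label{eq:action}
\bias(E,E'_\theta)=\bias(E,E_\theta)\cdot\theta^{-1}(\bias(E,E')).
\end{equation}

\begin{thm}\label{thm:alg}
\begin{enumerate}[\normalfont(i)]
\item $\Alg(G,n)$ has exactly one element at each level $r\ge2$.
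\item If $m_\H(G)\le2$ and $n$ is even, it has exactly one element at level one.
\item If $m_\H(G)\le2$ and $n$ is odd, then $\bias(E,-)$ is a bijection from level one to $B(G,n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $E$ free, using Corollary \ref{cor:exists}. By \eqref{eq:frohlich} and Propositions \ref{prop:ideles} and \ref{prop:norm}, level $r$ is in bijection with
\[ \big(\nu(\wh A^\times)\cap Z^+\nu(\wh\Z G^\times)\big)\big/\nu(A^\times)\nu(U). \]
In (i) and (iii) we have $\nu(\wh A^\times)=\wh Z^\times$ and $\nu(A^\times)=Z^+$. So this group is $\nu(\wh\Z G^\times)/\nu(K_1(\Z G))\nu(U)$. By Lemma \ref{lem:norms} and Proposition \ref{prop:trace}, it is trivial in (i). In (iii), $R$ is commutative, so the image of a unit in $R$ depends only on its reduced norm. The group is therefore $B(G,n)$.

To identify the bijection, choose local equivalences $\phi_p$ from $E$ to $E'$ and a rational equivalence $\psi$ from $E'$ to $E$. Then $E'\simeq E^\alpha$, where $\alpha_p$ is induced by $\phi_p\psi$ on $H_n$. Over a semisimple ring the torsion of a self-equivalence can be computed on homology. So $\nu(\alpha_p)$ is the product of the reduced norms of the torsions of $\phi_p$ and $\psi$. The second lies in $Z^+$, and the first gives the bias.

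In (ii), suppose that $\nu(\alpha)=c\,\nu(u)$ with $c\in Z^+$ and $u\in\wh\Z G^\times$. The trivial coordinate shows that the augmentation of $u$ lies in $\Q\cap\wh\Z^\times=\{\pm1\}$. Changing the sign of $u$ if necessary, we have $u\in1+\wh I$ and $c\in\nu(A^\times)$. Now $\nu(u)\in\nu(U)$, by Lemma \ref{lem:norms} and Proposition \ref{prop:trace} (ii).
\end{proof}

\section{Stably free modules over quaternionic orders}\label{s:invariant}

In this section and the next, $m_\H(G)\ge3$ and $H=Q_{4a}$ is the quotient in Lemma \ref{lem:quotients} (iii). Let $\Lambda=\Z H/(y^2+1)$, and let $\SF(\Lambda)$ be the set of isomorphism classes of stably free $\Lambda$-modules of rank one. Since $a\ge6$, results of Swan show that some quotient order of $\Lambda$ has a non-free stably free module \cite[Lemma 7.2]{Ni20b}. Such modules lift to $\Lambda$ \cite[Theorem A10]{Sw83}. Hence
\begin{equation}\label{eq:swan}
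\#\SF(\Lambda)\ge2.
\end{equation}

\begin{lemma}\label{lem:structure}
We can write $G=\langle w\rangle\rtimes G_*$, where $w$ has odd order $t$ prime to $|G_*|$ and
\[ G_*=\langle x,y\mid yx^uy^{-1}=x^v,\ y^2=x^e\rangle \]
for positive integers $u<v$ and $e$, in such a way that:
\begin{enumerate}[\normalfont(i)]
\item $\langle x\rangle$ has index two in $G_*$, and $u$, $v$ and the order of $x$ are pairwise coprime
\item $x$ fixes no non-trivial element of $\langle w\rangle$
\item the map $G\to H$ kills $w$ and sends $x,y$ to standard generators.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of $C_{2a}\le H$ has cyclic Sylow subgroups, so it has the form $\langle w\rangle\rtimes\langle x\rangle$ described in Section \ref{s:groups}. By the Frattini argument, $G_*=N_G(\langle x\rangle)$ is a complement to $\langle w\rangle$ in $G$, and it contains $\langle x\rangle$ with index two. Let $y$ be the product of a $2$-element of $G_*\setminus\langle x\rangle$ and a generator of the odd part of the centre of $G_*$. The Sylow $2$-subgroup is cyclic or generalised quaternion, so $y^2$ generates the centraliser of $y$ in $\langle x\rangle$.

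Let $y^2$ have order $h$, and let $x$ have order $he$. After changing the generator $x$, we have $y^2=x^e$ and $yxy^{-1}=x^\kappa$ with $\gcd(\kappa-1,he)=h$. Choose $u>0$ prime to $h$ with $u(\kappa-1)/h\equiv1$ mod $e$, and put $v=u+h$. Then $v\equiv\kappa u$ mod $he$, so the relations hold in $G_*$. Conversely, they imply $x^{eu}=x^{ev}$, so $x^{he}=1$, and then $y$ normalises $\langle x\rangle$. So they present $G_*$.
\end{proof}

Let $E$ be a projective $n$-complex of level one, and let $E_\Lambda=\Lambda\otimes_{\Z G}E$. For $i<n$, the group $H_i(E_\Lambda)=H_i(G;\Lambda)$ is finite, and $\Q H_n(E_\Lambda)\cong\Q\Lambda$. On any direct factor of $\Lambda_p$ where $H_*(G;\Lambda_p)$ vanishes, $H_n(E_\Lambda)_p$ is projective with the same class in $K_0$ as that factor, and so is free of rank one. We will correct $H_n(E_\Lambda)$ on the other factors to obtain a lattice $L(E)$.

\subsubsection*{Type I}
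Here $a$ is odd. If $p\mid a$, then $\langle x\rangle$ contains a Sylow $p$-subgroup of $G$, and $x^a$ acts as $-1$ on $\Lambda$. So $H_*(G;\Lambda_p)=0$. If $p\nmid a$, then the Gaussian ring $\Z[y]=\Lambda/(x+1)$ gives a direct factor $\Z_p[y]$ of $\Lambda_p$. The complementary factor has no homology, since the cyclic group $G'$ contains a normal $p'$-subgroup of $G$ mapping onto $C_a\le H$.

Thus $H_i(G;\Lambda)$ is a finite $\Z[y]$-module of order prime to $a$. Let $\mathfrak o_i$ be its order ideal. Define $L(E)$ by multiplying the $\Z_p[y]$-component of $H_n(E_\Lambda)$ by $\prod_{i<n}\mathfrak o_i^{(-1)^{n-1-i}}$, for each $p\nmid a$.

\subsubsection*{Type II}
Here $a$ is even and $G\to H$ has kernel of odd order. The central involution acts as $-1$, so $H_*(G;\Lambda)$ is killed by $2$. Let $S$ be the $n$-skeleton of the standard periodic resolution of $H$, which has ranks $1,2,2,1,1,2,2,1,\dots$. If $n\equiv3$ mod $4$, add a copy of $\Z H$ in degree $n$. Then $S$ has level one, so
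\begin{equation}\label{eq:S}
\Z_2H\otimes_{\Z G}E\simeq\Z_2\otimes S.
\end{equation}

Suppose $n\equiv1$ mod $4$. Let $\eta\in H^1(H;\F_2)$ have kernel $\langle x\rangle$. Let $\xi\in H^{n+1}(H;\F_2)=H^{n+1}(G;\F_2)$ be the product of $\eta^2$ and $(n-1)/4$ copies of the non-zero class in degree four. The $k$-invariant gives a map $\Hom(J,\F_2)\to H^{n+1}(G;\F_2)$. This is bijective for $S$, and so for $E$ by \eqref{eq:S}. We can therefore view $\xi$ as a map $J\to\F_2$. Now define
\[ L(E)=\begin{cases}
H_n(E_\Lambda)&\text{if $n\equiv0,3$ mod $4$}\\
\text{the image of $\Lambda\otimes J$ in $H_n(E_\Lambda)$}&\text{if $n\equiv2$ mod $4$}\\
\text{the image of $\Lambda\otimes\ker(\xi)$ in $H_n(E_\Lambda)$}&\text{if $n\equiv1$ mod $4$.}
\end{cases} \]
The cokernel of $\Lambda\otimes J\to H_n(E_\Lambda)$ is $H_n(G;\Lambda)$. So $L(E)$ agrees with $H_n(E_\Lambda)$ at odd primes.

\begin{prop}\label{prop:L}
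The module $L(E)$ is locally free of rank one, and it is stably free if $[E]=0$. For $\theta\in\Aut(G)$ we have $L(E_\theta)\cong L(E)_\theta$. Every element of $\SF(\Lambda)$ arises as $L(E)$ for some $E$ with $[E]=0$.
\end{prop}

\begin{proof}
In type I, local freeness is clear since $\Z_p[y]$ is a product of discrete valuation rings. All homology modules of $E_\Lambda$ have finite projective dimension over $\Lambda$, and $[H_i(G;\Lambda)]=[\Z[y]/\mathfrak o_i]$ in $K_0(\Lambda)$. Hence
\[ [L(E)]=\sum_{i\le n}(-1)^{n-i}[H_i(E_\Lambda)]=\sum_{i\le n}(-1)^{n-i}[\Lambda\otimes E_i], \]
which is $[\Lambda]$ if $[E]=0$.

In type II, we first check that $L(S)$ is free. If $n\equiv0$ mod $4$, the top differential is the norm element, which vanishes in $\Lambda$. If $n\equiv3$, then $L(S)$ is the added summand. If $n\equiv2$, then $H_n(S)\cong\Z H/(\sum_gg)$ is cyclic, so $L(S)$ is a cyclic lattice of rank one. If $n\equiv1$, then $H_n(S)$ is generated by the relators $x^ay^{-2}$ and $xyxy^{-1}$. The class $\xi$ takes the values $1$ and $0$ on them, and their $y$-derivatives are $-(1+y)$ and $x-1$. The $y$-coordinate is injective on $H_n(S_\Lambda)$, so
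\[ L(S)\cong\Lambda(x-1)+\mathfrak m(1+y),\qquad\mathfrak m=(2,x-1,y-1). \]
This equals $\Lambda(x-1)$, which is a two-sided ideal containing $2$.

By \eqref{eq:S}, $L(E)$ is locally free. View $L(E)$ as a complex in degree $n$, and consider the cone of its inclusion into $E_\Lambda$. This is a bounded complex of projective modules with finite $2$-primary homology, so it is quasi-isomorphic to its $2$-adic completion. By \eqref{eq:S}, it is therefore quasi-isomorphic to the corresponding cone for $S$, whose Euler characteristic in $K_0(\Lambda)$ is zero. Thus $[L(E)]=[\Lambda]$ if $[E]=0$.

An automorphism of $G$ descends to $H$, where it preserves $\langle x\rangle$ and $y^2$. It therefore respects both constructions, which gives $L(E_\theta)\cong L(E)_\theta$.

Finally, take $E$ with $[E]=0$. The constructions are local, so $L(E^\alpha)=L(E)\bar\alpha$, where $\bar\alpha$ is the projection of $\alpha$ to the factor $\End(\Q L(E))$ of $A$. By the idelic formula for the class group, every element of $\SF(\Lambda)$ is isomorphic to $L(E)\bar\alpha$ for some $\bar\alpha$ with $\nu(\bar\alpha)=1$. Extend $\bar\alpha$ by the identity on the other factors. Then $[E^\alpha]=0$.
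\end{proof}

\section{Realisation by group presentations}\label{s:pres}

For a balanced presentation of $G$ with presentation complex $X$, write $L(X)=L(C_*(\wt X))$. We will prove the following, which replaces the D2 hypothesis.

\begin{thm}\label{thm:realise}
Every element of $\SF(\Lambda)$ is isomorphic to $L(X)$ for some presentation of $G$ with three generators and three relators.
\end{thm}

\subsection{A family of balanced presentations}

Keep the notation of Lemma \ref{lem:structure}. Put $h=v-u$, and let $x$ and $y$ act on $\langle w\rangle$ by $\rho_0,\sigma_0\in(\Z/t)^\times$. Note that $\rho_0-1$ is also a unit. For integers $i\ge1$ and $b$, put $j=i+1$ and $c=i^{uv}$, and define
\[ \mathcal P(i,b)=\langle x,y,w\mid yx^uy^{-1}=x^v,\ xw^ix^{-1}=w^j,\ yw^cy=w^bx^e\rangle. \]

\begin{lemma}\label{lem:presentation}
Suppose $i(\rho_0-1)\equiv1$ mod $t$, and let $N=j^h-i^h$. Then there exists $b_0$ such that $\mathcal P(i,b)$ presents $G$, on the given generators, whenever $b\equiv b_0$ mod $N$.
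\end{lemma}

\begin{proof}
Let $\Gamma$ be the group presented, let $M=\langle x,w\rangle\le\Gamma$, and put $g=w^bx^e$.

We first show that $M$ is finite. We have $x^{v^2}y=yx^{uv}$ and $x^{uv}y=yx^{u^2}$. Also $x^{uv}w^c=w^{c'}x^{uv}$, where $c'=j^{uv}$. Hence $x^{v^2}(yw^cy)x^{-u^2}=yw^{c'}y$, and so
\[ yw^{c'-c}y^{-1}=f,\qquad\text{where }f=x^{v^2}gx^{-u^2}g^{-1}. \]
Conjugating the relation $x^uw^{i^u(c'-c)}x^{-u}=w^{j^u(c'-c)}$ by $y$ gives $x^vf^{i^u}x^{-v}=f^{j^u}$. Thus some word in $x$ and $w$, with $x$-exponent sum $\epsilon=(v^2-u^2)(j^u-i^u)\ne0$, is trivial in $\Gamma$. If $m$ is a high power of $ij$, this word conjugates $w^m$ to $w^{m(j/i)^\epsilon}$. So $w$ has finite order.

Since $w^i$ and $w^j$ are conjugate, the order of $w$ is prime to $ij$. Hence $x$ normalises $\langle w\rangle$, acting by $\rho=j/i$, and $\rho-1=1/i$ is a unit. Now $x^\epsilon\in\langle w\rangle$, so $x$ has finite order. In the same way, this order is prime to $uv$ and $y$ normalises $\langle x\rangle$.

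Next, we have
\[ yw^{c\rho}y=(yxy^{-1})(yw^cy)(y^{-1}x^{-1}y)\in M. \]
Multiplying by $(yw^cy)^{-1}$ gives $yw^{c(\rho-1)}y^{-1}\in M$. As $c(\rho-1)$ is a unit, $y$ normalises $M$. It therefore normalises $M'=\langle w\rangle$, acting by some unit $\sigma$. In particular, $\Gamma/\langle w\rangle=G_*$.

The last relation now reads $w^{b-c\sigma}=y^2x^{-e}$. This element normalises $\langle x\rangle$, so its commutator with $x$ lies in $\langle x\rangle\cap\langle w\rangle$. Since $\rho-1$ is a unit, this intersection is trivial and $w^{b-c\sigma}=1$. Hence $\sigma=b/c$. The relations of $G_*$ give $\rho^h=1$ and $\sigma^2=\rho^e$. So the order of $w$ divides
\[ t'=\gcd(N,\ b^2i^e-c^2j^e). \]

If $b\equiv c\sigma_0$ mod $t$, then the relations hold in $G$ and $t\mid t'$. It remains to arrange that $t'=t$. At a prime $\ell\mid N$ with $\ell\nmid t$, take $b\equiv0$ mod $\ell$, noting that $N$ is prime to $ij$. At a prime $\ell\mid t$, the derivative $2bi^e$ is a unit. So we can alter $b$ by a multiple of $t$ to make $b^2i^e-c^2j^e$ have the same $\ell$-adic valuation as $t$. The conditions $b\equiv c\sigma_0$ mod $t$ and $t'=t$ depend only on $b$ mod $N$.
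\end{proof}

\subsection{Neighbouring lattices}

The non-commutative simple factors of $\Q\Lambda$ are totally definite quaternion algebras $D_d$, indexed by the integers $d>2$ with $d\mid2a$ and $d\nmid a$. Choose distinct primes $\ell_d\equiv1$ mod $2a$ not dividing $|G|$, and primitive $d$th roots of unity $\zeta_d\in\Z_{\ell_d}$. The representation
\[ x\mapsto\begin{pmatrix}\zeta_d&0\\0&\zeta_d^{-1}\end{pmatrix},\qquad y\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix} \]
identifies a direct factor of $\Lambda_{\ell_d}$ with $M_2(\Z_{\ell_d})$. It corresponds to a prime $\fl_d$ of the centre of $D_d$. For $k\ge1$ and $\beta\in\Z_{\ell_d}$, let
\[ L_d(k,\beta)=\Big\{\mu\in M_2(\Z_{\ell_d}):\mu\binom{-\beta}{1}\equiv0\bmod\ell_d^k\Big\}=M_2(\Z_{\ell_d})\begin{pmatrix}1&\beta\\0&\ell_d^k\end{pmatrix}. \]

\begin{lemma}\label{lem:neighbours}
There exists $k\ge1$ with the following property. Let $L\subseteq\Q\Lambda$ be a stably free lattice of rank one whose component at each $\fl_d$ has the form $L_d(k,\beta_d)$. Then, by changing only the $\beta_d$, we obtain every element of $\SF(\Lambda)$.
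\end{lemma}

\begin{proof}
Every element of $\SF(\Lambda)$ has the form $L\eta$ with $\eta\in\prod_d\wh D_d^1$. By strong approximation, $D_d^1$ is dense in its finite adelic group with $\fl_d$ omitted. So we may assume that $L\eta$ agrees with $L$ away from the $\fl_d$. At $\fl_d$ it is generated by a matrix of determinant $\ell_d^k$.

Fix $d$ and write $\ell=\ell_d$. Let $\Delta\le D_d^1$ be the group of elements preserving $L$ away from $\fl_d$. Since $D_d$ is totally definite, $\Delta$ acts on the $(\ell+1)$-regular tree of $\SL_2(\Q_\ell)$ with finite stabilisers and finite quotient, preserving the parity of vertices. The lattice $L\eta$ determines a vertex whose distance from the base vertex is congruent to $k$ mod $2$. The $L_d(k,\beta)$ give all vertices at distance $k$ in $\ell$ of the $\ell+1$ branches at the base vertex. Two lattices with the same vertex and the same determinant are equal.

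It therefore suffices to show that, for large $k$, each $\Delta$-orbit of the correct parity contains the end of a geodesic of length $k$ with any prescribed first edge. Only finitely many groups $\Delta$ occur up to conjugacy, since $\SF(\Lambda)$ is finite. So we may fix $\Delta$, and pass to a torsion-free subgroup of finite index. The quotient is then a finite connected bipartite $(\ell+1)$-regular graph. Let $\mathsf A$ be its adjacency operator.

Let $f_k$ be the function on vertices which counts the ends of non-backtracking paths of length $k$ with the prescribed first edge. Then $\mathsf Af_k=f_{k+1}+\ell f_{k-1}$ for $k\ge2$. If $|\lambda|<\ell+1$, both roots of $T^2-\lambda T+\ell$ have modulus less than $\ell$. So the component of $f_k$ in the $\lambda$-eigenspace is $o(\ell^k)$. The eigenspaces for $\pm(\ell+1)$ together are spanned by the indicator functions of the two parity classes. Since $f_k$ has total mass $\ell^{k-1}$ on one class, it is positive throughout that class for large $k$.
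\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realise}]
Take $k$ from Lemma \ref{lem:neighbours}. By the Chinese remainder theorem, choose $i\ge1$ such that $i(\rho_0-1)\equiv1$ mod $t$ and such that $i\zeta_d-j=i(\zeta_d-1)-1$ has $\ell_d$-adic valuation exactly $k$ for each $d$. Then $\ell_d\nmid c$, and $j/i\equiv\zeta_d$ mod $\ell_d$. In $H$ we have $x^h=x^{-2u}$. As $u$ is prime to $2a$ and $d>2$, this gives $\zeta_d^h\ne1$. Hence $\ell_d\nmid N$.

For $b\equiv b_0$ mod $N$, let $X_b$ be the presentation complex of $\mathcal P(i,b)$. In $\Lambda$, the Fox derivatives of its three relators with respect to $y$ and $w$ are
\[ (1-x^v,\ 0),\qquad(0,\ ix-j),\qquad(1+y,\ cy-b). \]
The elements $x-1$, $1-x^v$ and $ix-j$ are invertible in $\Q\Lambda$. In particular, a $1$-cycle is determined by its $y$- and $w$-coordinates. So the coefficient of the third relator identifies $H_2(X_b;\Lambda)$ with
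\begin{equation}\label{eq:H2}
\{\mu\in\Lambda:\mu(1+y)\in\Lambda(1-x^v),\ \mu(cy-b)\in\Lambda(ix-j)\}.
\end{equation}

Since $x^a=-1$, the odd integer $\Theta=i^a+j^a$ lies in $\Lambda(ix-j)$. So the completion of \eqref{eq:H2} at a prime $p$ depends only on $b$ modulo the $p$-part of $\Theta$. The same holds for $L(X_b)$. In type I this is because the ideals $\mathfrak o_i$ depend only on $G$. In type II we need only consider $p=2$, where $L(X_b)_2$ is the kernel of $H_2(X_b;\Lambda_2)\to H_2(G;\Lambda_2)$. Collapsing $w$ identifies this map with the corresponding map for the presentation of $G_*$, since $\Theta$ and $t$ are odd. So $L(X_b)_2$ is independent of $b$.

At $\ell_d$, the lattice $L(X_b)$ agrees with \eqref{eq:H2}. The first condition in \eqref{eq:H2} is vacuous there, since $v$ is odd and so $1-x^v$ divides $2$. The element $ix-j$ is a unit in every factor of $\Lambda_{\ell_d}$ other than the one at $\fl_d$. In that factor it generates the left ideal of matrices whose first column is divisible by $\ell_d^k$. So the component of $L(X_b)$ at $\fl_d$ is $L_d(k,b/c)$.

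Now keep $b\equiv b_0$ modulo $N$ and modulo the part of $\Theta$ prime to the $\ell_d$. The residues of $b/c$ modulo the $\ell_d^k$ can still be chosen freely, and no other component of $L(X_b)$ changes. Each $L(X_b)$ is stably free by Proposition \ref{prop:L}. The result follows from Lemma \ref{lem:neighbours}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

Suppose $m_\H(G)\ge3$. By Proposition \ref{prop:L} for $n\ge3$, and Theorem \ref{thm:realise} for $n=2$, there is a surjection
\begin{equation}\label{eq:onto}
\{X\in\HT(G,n):X\text{ has level one}\}\twoheadrightarrow\SF(\Lambda)/\Aut(H).
\end{equation}
The free module is fixed by $\Aut(H)$. So, by \eqref{eq:swan}, the left-hand side has at least two elements.

\begin{proof}[Proof of Theorem \ref{thm:even}]
If $m_\H(G)\le2$, then Theorem \ref{thm:alg} shows that both trees have at most one element at each level. So they have cancellation. If $m_\H(G)\ge3$, there are complexes $X\not\simeq Y$ of level one. By Theorem \ref{thm:alg} (i), $X\vee S^n$ and $Y\vee S^n$ are polarised homotopy equivalent. So neither tree has cancellation.
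\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd} and Corollary \ref{cor:odd}]
The theorem follows from Theorem \ref{thm:alg}, \eqref{eq:action} and \eqref{eq:onto}. By part (i), a tree has cancellation if and only if it has at most one element at each of levels zero and one. If $X$ has level zero, then $\pi_n(X\vee S^n)\cong\Z\oplus\Z G$ has trace ideal $\Z G$, and so $B(G,n)$ is trivial. The corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Choose a maximal order containing $\Lambda$, with factor $\M_d$ in $D_d$. By \cite[Theorem A10]{Sw83}, we have $\#\SF(\Lambda)\ge\prod_d\#\SF(\M_d)$. The centre of $D_d$ has degree $f=\varphi(d)/2$. Its discriminant $\Delta_d$ satisfies
\[ \log\Delta_d=f\Big(\log d-\sum_{p\mid d}\frac{\log p}{p-1}\Big)+O(\log d). \]
The Eichler mass formula, together with Vign\'eras's theorem that all stable classes have equal mass (see \cite[Section 5]{Ni20b}), gives $\#\SF(\M_d)\ge\Delta_d^{3/2}(8\pi^2)^{-f}$.

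Now $\sum_d\varphi(d)$ is $a$ or $a-1$, and $\sum_{p\mid2a}\frac{\log p}{p-1}=O(\log\log a)$. Also
\[ \sum_{d\mid2a}\varphi(d)\log(2a/d)=\sum_{i=1}^{2a}\log\gcd(i,2a)\le2a\sum_{p\mid2a}\frac{\log p}{p-1}. \]
Therefore $\log\#\SF(\Lambda)\ge\frac34a\log a-O(a\log\log a)$. Since $|\Aut(H)|\le4a^2$ and $a\ge2m/3$, the result follows from \eqref{eq:onto}.
\end{proof}

\section{Examples}\label{s:examples}

We first make the action \eqref{eq:action} explicit at odd primes. Let $n$ be odd and $p\in\Sigma$. The character $\chi_p$ is fixed by $\Aut(G)$, so the $p$-component of the action is a translation.

\begin{lemma}\label{lem:translation}
Let $\theta\in\Aut(G)$. The $p$-component of the torsion defining $\bias(E,E_\theta)$ is, up to inversion, the scalar by which $\theta$ acts on $H_n(G;\chi_p)\cong\Z_p/|G|$. If $\theta$ raises the elements of $G_p$ to the power $u$, this scalar is $u^{(n+1)/2}$.
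\end{lemma}

\begin{proof}
A local equivalence from $E$ to $E_\theta$ induces a self-equivalence of the based complex $\chi_p\otimes_{\Z G}E$ of $\Z_p$-modules. The homology of this complex is finite below degree $n$, and is $\Z_p$ in degree $n$. So the torsion is the scalar induced in degree $n$. This copy of $\Z_p$ maps onto $H_n(G;\chi_p)$, which is $\Z_p/|G|$ because $\Omega^{n+1}\Z_p$ affords $\chi_p$. Finally, $H_n(G;\chi_p)$ is a quotient of $H_n(G_p;\Z_p)$, on which the $u$th power map acts by $u^{(n+1)/2}$.
\end{proof}

Now let $G=D_{2p}$ be dihedral of order $2p$, for an odd prime $p$, and let $n\ge5$ satisfy $n\equiv1$ mod $4$. Then $m_\H(G)=0$, and level zero is empty since $G$ has period four. We have $\Sigma=\{p\}$, and $\chi_p$ is the sign character. This factors through $\Z$, so $B(G,n)=\F_p^\times/\{\pm1\}$. Theorem \ref{thm:odd} and Lemma \ref{lem:translation} give the following.

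\begin{prop}
At their minimal level, $\PHT(D_{2p},n)$ has $\frac{p-1}2$ elements and $\HT(D_{2p},n)$ has $\gcd\big(\frac{p-1}2,\frac{n+1}2\big)$ elements.
\end{prop}

Thus $\HT(D_{10},5)$ has cancellation while $\PHT(D_{10},5)$ does not, and $\HT(D_{14},5)$ fails cancellation although $m_\H(D_{14})=0$. So no two of the conditions in Theorem \ref{thm:even} remain equivalent in odd dimensions.

\end{document}
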